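# The shape of the rows of the higher-order Stirling triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that the rows of the $r$th-order Stirling cycle and subset triangles are log-concave for $r\le5$, and that the rows $n\ge23$ of the sixth-order subset triangle are log-concave. We treat all higher orders. Every row $n\ge3$ of the cycle triangle with $r\ge6$, or of the subset triangle with $r\ge7$, is log-concave, then strictly log-convex, then log-concave, and the log-convex part is never empty. This proves the concluding conjecture of Chen and Wang, except that we do not exclude an exact equality at the two transition indices.

## 1. Introduction

Fix $r\ge1$ and put $s=r-1$. Deb and Sokal [DS] introduced the triangles $C^{(r)}$ and $S^{(r)}$. Their $(n,k)$ entries count, respectively, the permutations of $n+sk$ elements with $k$ cycles and the partitions of $n+sk$ elements into $k$ blocks, all cycles or blocks having size at least $r$. For either triangle $T$, put
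$$R_k=\frac{T_{n,k-1}T_{n,k+1}}{T_{n,k}^2}\qquad(2\le k\le n-1).$$
Row $n$ is log-concave exactly when $R_k\le1$ for all $k$.

**Known results.** For $r\le2$ the row polynomials are real-rooted, so the rows are log-concave [H, C, DS]. The best previous result is due to Chen and Wang [CW, Theorem 3.1], who settled conjectures of [DS]: *all rows of $C^{(r)}$ and $S^{(r)}$ are log-concave for $3\le r\le5$, and so are the rows $n\ge23$ of $S^{(6)}$.*

For the higher orders they conjectured [CW, Conjecture 5.1] that in every row $n\ge3$ one has $R_k>1$ on a nonempty interval and $R_k<1$ outside it. To our knowledge, this pattern has not been established for any order.

**Theorem 1.** *Let $T=C^{(r)}$ with $r\ge6$, or $T=S^{(r)}$ with $r\ge7$. For every $n\ge3$ there are integers $2\le k_-\le k_+\le n-1$ such that, for $2\le k\le n-1$,*
$$R_k>1\ \text{ if } k_-\le k\le k_+,\qquad R_k\le1\ \text{ if } k\in\{k_--1,\,k_++1\},\qquad R_k<1\ \text{ otherwise.}$$
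*Moreover $n/s^2<k_-\le k_+<n-n/(8s^2)$, and $[k_-,k_+]$ contains every integer $k\ge3$ with*
$$1+\frac{n}{0.452s^2-s}\le k\le\frac{4n}7\ \ \text{(cycle case)},\qquad \frac12+\frac n{s-3}\le k\le\frac{3n}5\ \ \text{(subset case)}.$$

Thus each of the three phases occupies a positive proportion of a long row. Combined with the known results, Theorem 1 gives the exact threshold for log-concavity row by row.

**Corollary 2.** *Let $n\ge3$. Row $n$ of $C^{(r)}$ is log-concave if and only if $r\le5$. The same holds for $S^{(r)}$ when $r\ne6$. For $n\ge23$, row $n$ of $S^{(r)}$ is log-concave if and only if $r\le6$.*

**What is not proved.** The conjecture, read literally, also requires $R_k\neq1$ at $k_--1$ and $k_++1$. We do not prove this arithmetic statement. Everything else in the conjecture follows from Theorem 1.

**Method.** We prove inequalities that compare neighbouring ratios $R_k$. The idea of carrying a strengthened inequality through the recurrence is used in [CW]. Third-order inequalities were proved inductively for Bernoulli sums by Hillion and Johnson [HJ]. Our main tool is Lemma 3(b), which reduces the induction step for a third-order inequality to the two endpoints of a line segment.

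## 2. A two-point lemma

From now on $s\ge5$ in the cycle case and $s\ge6$ in the subset case. We write
$$N=N_k=n+sk,\qquad j=k-1,\qquad q=n-k,\qquad \tau=\tau_k=n/N_k,\qquad \ell(x)=\log(1+1/x).$$
We use the standard inequalities
$$\frac1{x+1/2}\le\ell(x)\le\frac1{\sqrt{x(x+1)}},\qquad \frac1{1-e^{-t}}\ge\frac1t+\frac12\qquad(x,t>0).$$
They imply that $1/\ell(x)-x$ increases, so $\ell(x)\le1/(x+0.44)$ for $x\ge1$. We also put
$$g(N)=\sum_{i=1}^s\log\frac{N+i}{N+1-i}=\sum_{i=1}^s2\operatorname{artanh}\frac{i-1/2}{N+1/2}\ \ge\ \frac{s^2}{N+1/2}.\tag{1}$$

The triangles satisfy $T_{n,k}=c_{n,k}T_{n-1,k}+d_{n,k}T_{n-1,k-1}$ [DS, Lemma 1.1], where
$$(c_{n,k},d_{n,k})=\Big(N-1,\ s!\tbinom{N-1}s\Big)\ \text{(cycle)},\qquad (c_{n,k},d_{n,k})=\Big(k,\ \tbinom{N-1}s\Big)\ \text{(subset)}.$$
For $n\ge2$ define
$$y_k=\frac{d_{n,k}T_{n-1,k-1}}{T_{n,k}}\quad(1\le k\le n),\qquad A_k=\frac{y_{k+1}}{y_k},\quad P_k=\frac1{A_k-1}\quad(2\le k\le n-1).$$
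Thus $y_1=0$ and $y_n=1$. We set $1/A_1=P_1=0$. The corresponding quantities for row $n+1$ are written $z_k,A'_k,P'_k$. For $2\le k\le n$ the definitions give
$$\frac{1-z_k}{z_k}=\frac{c_{n+1,k}T_{n,k}}{d_{n+1,k}T_{n,k-1}}=E_k\,\frac{1-y_{k-1}}{y_k},\tag{2}$$
where $E_k$ and $\sigma_k=E_k/E_{k+1}$ are
$$\text{cycle: }\ E_k=1+\frac1{N-r},\ \ \sigma_k=1+\frac s{N(N-r)};\qquad \text{subset: }\ E_k=1+\frac\tau j,\ \ \sigma_k=1+\frac{\tau(2-\tau)}{k^2-1}.$$
Finally put
$$H_k=\sigma_kA_k,\qquad D_k=1+E_k\Big(1-\frac1{A_{k-1}}\Big),$$
$$J_k=\frac{(D_k-1)H_{k-1}+D_{k-1}}{D_k}=\frac{1+E_{k-1}(A_{k-1}-1/A_{k-2})}{D_k}.$$

**Lemma 3.**

(a) *For $2\le k\le n$, $\ A'_k=(1-z_{k+1})H_k+z_{k+1}D_k$.*

(b) *For $3\le k\le n$, the point $(A'_{k-1},1/A'_k)$ is a convex combination of $(H_{k-1},1/H_k)$ and $(J_k,1/D_k)$.*

*For $k=n$, the term containing $H_n$ has weight zero and is omitted.*

*Proof.* By (2), $1/z_k-D_k=E_k(1-y_k)/y_k=H_k(1/z_{k+1}-1)$. Multiplying by $z_{k+1}$ gives (a). The same identity gives $z_kD_k\le1$ and $1/A'_k=z_k+(1-z_kD_k)/H_k$. Together with (a) at index $k-1$, this is (b), with weights $1-z_kD_k$ and $z_kD_k$. ∎

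Every lemma below is proved by induction on $n$, the case $n=2$ being trivial. For instance, since $\sigma_k,E_k\ge1$, part (a) gives inductively
$$A_k\ge k/j,\qquad\text{and hence}\qquad P_k\le j,\qquad z_{k+1}\le k/n.\tag{3}$$
If $\Gamma$ is increasing and convex, the set $\{(A,B):B>0,\ A\ge\Gamma(1/B)\}$ is convex. So part (b) gives
$$H_{k-1}\ge\Gamma(H_k)\ \text{ and }\ J_k\ge\Gamma(D_k)\quad\Longrightarrow\quad A'_{k-1}\ge\Gamma(A'_k).\tag{4}$$

To return to $R_k$, put
$$V_k=P'_k(1-z_{k+1}),\qquad \lambda_k=\log\frac{z_{k+1}(1-z_k)}{z_k(1-z_{k+1})}=\ell(V_k).$$
The first equality in (2) gives
$$\log R_k=\gamma_k-\lambda_k,\qquad \gamma_k=\begin{cases}\displaystyle\sum_{i=1}^{s-1}\log\frac{N+i}{N-i}=g(N-1)+\log\frac{N-s}N&\text{(cycle)},\\[2mm] g(N)-\ell(k)&\text{(subset)}.\end{cases}\tag{5}$$
Since $P'_k(z_{k+1}-z_k)=z_k$, we also have
$$V_k-V_{k-1}=(P'_k-P'_{k-1})(1-z_k)-z_k.\tag{6}$$

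## 3. The cycle case

**Lemma 4.**

(a) *$A_k\le\dfrac{k^2(N-r)}{j^2(N-1)}$ for $2\le k\le n-1$.*

(b) *The sequence $(y_k)$ is convex. Equivalently, $P_k-P_{k-1}\le1$.*

(c) *$A_k\le(1-j^{-2})A_{k-1}$ for $3\le k\le n-1$.*

*Proof.* (a) The bound for row $n+1$ is exactly $\sigma_k$ times the bound for row $n$, so it holds for $H_k$. Put $L=N-r$. By the hypothesis at index $k-1$, the bound holds for $D_k$ provided that
$$\frac{j^2}{L+1}+\frac{j^2}L\le\frac{(j+1)^2}{L+1+s}+\frac{(j-1)^2}{L-s}.$$
Multiply by $2L+1$ and subtract $4j^2$. The inequality becomes $\frac{j^2}{L(L+1)}\le\frac{(2n-j-1)^2}{(L+1+s)(L-s)}$, which is clear. Now apply Lemma 3(a).

(b) By (3), $z_3\ge2z_2$. For $3\le k\le n$, let $f$ be the affine function agreeing with $y$ at $k-1$ and $k$, and let $d>0$ be its slope. By convexity $y_i\ge f(i)$ for all $i$; in particular $f(1)\le0$. Put $t=f(i)/(1+d)$ and $L=n-1+s(i-1)$. By (2),
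$$z_i\ge\zeta(i):=\frac{tL}{L+1-t}\qquad(i=k-1,k,k+1),$$
with equality at $i=k$. The denominator is an increasing affine function of $i$ that vanishes at some $i_0<1$. At $i_0$ we have $t<0$ and $L=t-1<0$. So $\zeta$ is an affine function plus a positive multiple of $1/(i-i_0)$, and is convex for $i\geq 1$. Hence $z_{k-1}+z_{k+1}\ge2z_k$.

(c) We use (4). The condition on $H$ holds because $\sigma_k$ decreases in $k$. Put $b=1-1/A_{k-1}$, $x=jb\ge1$, $\varepsilon=E_k-1$, and $Y=A_{k-1}-(1-(j-1)^{-2})/A_{k-1}$. The hypothesis gives $J_kD_k\ge1+E_{k-1}Y$. Also $E_{k-1}\ge1+\varepsilon+s\varepsilon^2$. Expansion gives
$$F:=(1-j^{-2})(1+Y)-(1+b)^2=\frac{(x-1)^2\big(b+\frac2{j-1}\big)}{j^2(1-b)}\ge\frac{(x-1)^2(x+2)}{j^3}.$$
In particular $(1-j^{-2})Y\ge2b+b^2+j^{-2}$. Therefore
$$\begin{aligned}(1-j^{-2})J_kD_k-D_k^2&\ge F+(\varepsilon+s\varepsilon^2)(2b+b^2+j^{-2})-2\varepsilon b(1+b)-\varepsilon^2b^2\\&\ge j^{-2}\big[(x-1)^2(x+2)/j+jx\varepsilon^2-\varepsilon(x^2-1)\big].\end{aligned}$$
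This is nonnegative by AM–GM, since $2\sqrt{x(x+2)}\ge x+1$. ∎

**Proposition 5.** *Put $M_0=0.452s^2\ge11.3$, and let $3\le k\le n-1$.*

(a) *If $N_j\ge M_0j$, then $R_k>R_{k-1}$.*

(b) *If $N_j\le M_0j$ and $q\ge3k/4$, then $R_k>1$.*

(c) *If $q\le3k/4$ and $k\le n-2$, then $R_k>R_{k+1}$.*

*Proof.* Lemma 4(a) for row $n+1$ reads
$$A'_k\le\frac{k^2N_j}{j^2N_k}=\Big(1+\frac1j\Big)\Big(1+\frac\tau j\Big).\tag{7}$$
Lemma 4(b) and $z_{n+1}=1$ give
$$\delta:=\frac{z_{k+1}-z_k}{1-z_k}\le\frac1{q+1},\qquad\rho:=\frac{z_k-z_{k-1}}{z_{k+1}-z_k}\le1.$$

(a) Put $M=N_j/j\ge M_0$ and $\mu=(q+1)/j=M-r\ge5.3$. By (5) and Lemma 4(c),
$$\frac{R_k}{R_{k-1}}\ge\frac{e^{\gamma_k-\gamma_j}(1-\delta)(1+\rho\delta)}{1-j^{-2}}.$$
Here $(1-\delta)(1+\rho\delta)\ge1-\delta(1-\rho)-\delta^2$, and
$$e^{\gamma_k-\gamma_j}=\prod_{i=1}^{s-1}\Big(1-\frac{2is}{N_kN_j+is-i^2}\Big)\ge1-\frac{s^2(s-1)}{M^2j^2}.$$
With $a=A'_k-1$, Lemma 4(c) gives $\rho\ge\frac{a+j^{-2}}{a(1+a)}$, which decreases in $a$. So by (7),
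$$1-\rho\le\frac{\tau(2+\tau)}{j(1+\tau)}\le\frac{5(1+\mu)}{3Mj}.$$
The last step uses $\tau\le(1+\mu)/M$ and $(1+\mu)/M=1-s/M\ge1/2$. Since $\delta\le1/(\mu j)$, the claim follows from
$$\frac{s^2(s-1)}{M^2}+\frac{5(1+\mu)}{3M\mu}+\frac1{\mu^2}\le0.784+0.176+0.036<1.$$

(b) By (1), (5), (7) and the bound on $\delta$, for all $2\le k\le n-1$,
$$\log R_k\ge\frac{s^2}{N-1/2}-2\ell(j)-\ell(q).\tag{8}$$
So it suffices to show that
$$f(q):=\Big(rk+q-\frac12\Big)\Big(\frac2{j+0.44}+\frac1{q+0.44}\Big)<s^2.$$
The function $f$ is convex in $q$, so we check the two ends of the range. At $q=3k/4$,
$$f\le\Big(s+\frac74\Big)\Big(\frac{2k}{k-0.56}+\frac k{0.75k+0.44}\Big)<3.6\Big(s+\frac74\Big)<s^2,$$
because the second factor decreases in $k$. At $q=(M_0-r)j-1$, use $s-\frac12\le0.4M_0$ to get
$$\frac{25f}{s^2}\le\frac{22.6(j+0.4)}{j+0.44}+\frac{11.3(j+0.4)}{5.3j-0.56}.$$
The right side decreases in $j$ and is less than $24.94$ at $j=2$.

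(c) Multiplying (7) over the indices $k+1,\dots,n$ gives $z_{k+1}\ge rk^2/(nN)\ge\frac47\cdot\frac89>\frac12$. By (6) and Lemma 4(b), $V_{k+1}-V_k\le1-2z_{k+1}<0$. So $\lambda_{k+1}>\lambda_k$, while $\gamma_{k+1}<\gamma_k$. ∎

## 4. The subset case: four inequalities

**Lemma 6.** *For $1\le k\le n-1$, $\ \dfrac1{z_{k+1}}\ge\dfrac1k+\dfrac{(n-1)N}{rk^2}$.*

*Proof.* We prove at the same time that $y_k\le rk(k-1)/((n-1)N)$, which is an equality for $k=1$ and $k=n$. Inserting this bound for $y_k$ and $y_{k+1}$ into (2) gives the stated inequality. Its right side exceeds $\frac{n(N+r)}{rk(k+1)}$ by $\frac{q(q-1)}{rk^2(k+1)}\ge0$, which completes the induction. ∎

**Lemma 7.** *For $2\le k\le n$, $\ \log A'_k\le\psi_{n,k}:=\dfrac{n(n+1)}{(k^2-1)N}+\dfrac9{8k-4}$.*

*Proof.* We use Lemma 3(a). The bound holds for $H_k$ because $\frac{n(n+1)}N-\frac{n(n-1)}{N-1}\ge\tau(2-\tau)$. It holds for $D_2=2+\tau$ because $\log(2+\tau)\le\frac34+\frac\tau2$. If $k=3$ and $\tau\ge\frac12$, then $n\ge18$ and $\psi_{n,3}>1>\log D_3$.

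In the remaining cases put $\psi=\psi_{n,k}$ and $\psi_-=\psi_{n-1,k-1}$. Comparing derivatives shows that $\log(2-e^{-t})\le t/(1+t)$ for $t\ge0$. With Bernoulli's inequality this gives $\log D_k\le E_k\psi_-/(1+\psi_-)$. So we need $E_k/\psi\le1+1/\psi_-$. Put
$$a=k(k+1)(j+\tau),\qquad b=kj(k-2),\qquad U=k(k^2-1)\psi,\qquad U_-=b\psi_-.$$
The goal is then $a/U\le1+b/U_-$. Since $j/(N-r)\le k/N$,
$$U-U_-\ge\Delta:=2k\tau+\phi(k)-\phi(k-1),\qquad \phi(k)=\frac{9k(k^2-1)}{8k-4}.$$
Here $\phi(k)-\phi(k-1)>\frac94k-\frac9{16}$. By Cauchy–Schwarz, $1+b/U_-\ge(\sqrt\Delta+\sqrt b)^2/U$. So it suffices to show $(\sqrt a-\sqrt b)^2\le\Delta$. The left side is convex in $\tau$ and the right side is affine, so we check endpoints.

- For $\tau=0$, the left side is $\frac{9kj}{(\sqrt{k+1}+\sqrt{k-2})^2}\le\frac{9kj}{4k-3}\le\frac94k-\frac9{16}$.
- For $\tau=1$ and $k\ge4$, it is at most $k(\sqrt{20}-\sqrt6)^2<4.1k\le\frac{17}4k-\frac9{16}$, by the concavity of $\sqrt{k(k+1)}$.
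- For $\tau=\frac12$ and $k=3$, it is $(\sqrt{30}-\sqrt6)^2<9.3=\Delta$. ∎

**Lemma 8.** *For $2\le k\le n-1$, $\ P_k-P_{k-1}\le\frac32$.*

*Proof.* For $k=2$ use (3). For $k\ge3$ we must show $1-1/A'_k\ge f(A'_{k-1}-1)$, where $f(a)=a/(1+\frac52a)$. Put $h=H_{k-1}-1$. The concave function $f$ lies below its tangent at $h$, namely $f_h(a)=(a+\frac52h^2)/(1+\frac52h)^2$. So it suffices that both points $(A,B)$ in Lemma 3(b) satisfy $1-B\ge f_h(A-1)$. Write $P=P_{k-1}\le k-2$ and $\delta_i=\sigma_i-1$.

*First point.* The condition is $\frac1{H_k-1}-\frac1{H_{k-1}-1}\le\frac32$. We have
$$\frac1{H_i-1}=P_i-\Big(\frac1{\delta_iP_i(P_i+1)}+\frac1{P_i}\Big)^{-1}.$$
This increases with $P_i$, so we may take $P_k=P+\frac32$. It then suffices that $\delta_k(P+\frac32)(P+\frac52)\ge\delta_{k-1}P(P+1)$. This follows from
$$\frac{\delta_k}{\delta_{k-1}}\ge\frac{k-2}{k+1},\qquad \frac{(P+\frac32)(P+\frac52)}{P(P+1)}\ge\frac{k^2-\frac14}{(k-1)(k-2)}.$$

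*Second point.* The condition rearranges to $(D_k-1)(1+4h+\frac{15}4h^2)\ge D_{k-1}-1+\frac52h^2$. Put $E=E_{k-1}=1+\varepsilon$, $u=\delta_{k-1}(P+1)$ and $w=u-\varepsilon$. Then $Ph=1+u$ and $D_k-1=E/(P(1+h))$. After multiplication by $P^2/E$, the condition reads
$$P+3(1+u)+\frac{3(1+u)^2}{4(P+1+u)}\ge\frac{P^2}{P_{k-2}+1}+\frac{5(1+u)^2}{2E}.$$
The fraction on the left is at least $\frac3{4(P+1)}$. The hypothesis gives $P_{k-2}+1\ge\max(1,P-\frac12)$. So it suffices to prove
$$2w-\frac\varepsilon2+\frac{5w^2}{2E}\le\begin{cases}\frac1{20},&P\le\frac32,\\[1mm] \frac{4P-5}{4(P+1)(2P-1)},&P\ge\frac32.\end{cases}\tag{9}$$
If $w\le0$, the left side is nonpositive, because $|w|\le\varepsilon\le1$. Suppose $w>0$ and put $t=\tau_{k-1}$. From $u\le\varepsilon(2-t)\frac{P+1}{P+2}$ and $\varepsilon\le t/P$ we get
$$w\le\varepsilon\,\frac{P-t(P+1)}{P+2}\le\frac P{4(P+1)(P+2)}<\frac1{20},\qquad \varepsilon\ge\Big(1+\frac2P\Big)w.$$
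So the left side of (9) is at most $w(\frac{13}8-\frac1P)$. For $P\le\frac32$ this is less than $\frac1{20}$. For $P\ge\frac32$ it is at most $\frac{13P/8-1}{4(P+1)(P+2)}$, and (9) follows from $6P^2+53P-88\ge0$. ∎

**Lemma 9.** *Let $3\le k\le n-1$ and $\nu=1+\frac5{4j}$.*

(a) *$A_{k-1}\ge\Gamma_0(A_k)$, where $\Gamma_0(A)=1+\dfrac{(k^2-1)(A-1)-4/3}{k(k-2)}$.*

(b) *If $A_k\ge1+2/j$, then $A_{k-1}\ge A_k^{\nu}$.*

*Proof.* (a) We use (4). We have $(k^2-1)(H_k-1)=(k^2-1)(A_k-1)+\tau_k(2-\tau_k)A_k$. Moreover $A_{k-1}\ge\Gamma_0(A_k)\ge A_k$ by (3), and $\tau_{k-1}\ge\tau_k$. Hence $H_{k-1}\ge\Gamma_0(H_k)$.

Now put $p=k-2$, $x=p(A_{k-1}-1)\ge1$ and $B=p^2+(p+2)x-\frac73$. The hypothesis gives $1/A_{k-2}\le(p^2-1)/B$, which also holds for $k=3$. Using $\tau_{k-1}\ge\tau$, we find $k(k-2)D_k\,(J_k-\Gamma_0(D_k))\ge F(\tau)$, where
$$F(\tau)=k(p+\tau)\Big(1+\frac xp-\frac{p^2-1}B\Big)+\frac43-(k^2-1)\beta^2-\Big(2k^2-2k-\frac73\Big)\beta,\qquad \beta=\frac{(j+\tau)x}{j(p+x)}.$$
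The function $F$ is concave in $\tau$, so it suffices to show $F(0)\ge0$ and $F(1)\ge0$. With $t=x-1\ge0$ and $i=p-1\ge0$, expansion gives
$$\begin{aligned}9(p+x)^2B\,F(0)={}&i^3(9t^3-9t^2+9t+3)+i^2(9t^4+45t^3-39t^2+45t+20)\\&+i(54t^4+84t^3-84t^2+57t+43)+(81t^4+90t^3-74t^2-t+30),\end{aligned}$$
$$\begin{aligned}9p(p+1)(p+x)^2B\,F(1)={}&9p(p+1)(p+2)B\,t(t-1)^2+p^4(9t^3+6t^2-9t+14)\\&+p^3(9t^4+78t^3-24t^2+24t+53)\\&+p^2(45t^4+225t^3-65t^2+91t+84)\\&+p(72t^4+261t^3+39t^2+63t+45)\\&+(36t^4+102t^3+90t^2+18t-6).\end{aligned}$$
The last bracket of the first identity is $90t^3+(81t^4-75t^2+29)+(t^2-t+1)>0$. The term $-6$ in the second is absorbed by $45p$. Every other negative term, together with its two neighbours, forms a power of $t$ times a quadratic with negative discriminant. So both expressions are positive.

(b) We first show that
$$\Gamma_0(A)\ge A^\nu\qquad\text{for }1+2/j\le A\le2+1/j.\tag{10}$$
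By convexity only the endpoints matter. We use $\log(1+u)\ge1/(1/u+\frac12)$.

At $A=1+2/j$, the case $j=2$ is $29/9>2^{13/8}$. For $j\ge3$,
$$\log\frac{\Gamma_0(A)}A\ge\frac{\frac52(j+1)+\frac16(j-3)}{j^2(j+2)+\frac13(j-3)}\ge\frac5{4j}\cdot\frac{2(j+1)}{j(j+2)}\ge(\nu-1)\log A.$$
At $A=2+1/j$ with $j=2,3,4$, the values of $\Gamma_0(A)$ are $\frac{41}9,\frac{10}3,\frac{131}{45}$, while $A^\nu$ is below $4.44,\ 3.33,\ 2.90$ respectively. For $j\ge5$ we have $\Gamma_0(A)/A\ge1+\frac{j+1/3}{j^2-1}$, so
$$\log\frac{\Gamma_0(A)}A\ge\Big(j+\frac{j-5}{6j+2}\Big)^{-1}\ge\frac{120}{121j}>\frac{5\log2.2}{4j}\ge(\nu-1)\log A.$$
This proves (10).

Define $\Gamma=\Gamma_0$ on $(0,2+1/j]$ and $\Gamma(A)=\max(\Gamma_0(A),A^\nu)$ on $[1+2/j,\infty)$. By (10) the definitions agree on the overlap, so $\Gamma$ is increasing and convex. We apply (4) to $\Gamma$.

Since $D_k\le2+1/j$, the proof of (a) leaves only one thing to check: that $H_{k-1}\ge H_k^\nu$ when $H_k>2+1/j$. In that case $A_k\ge(1-k^{-2})H_k\ge2$, so $A_{k-1}\ge A_k^\nu$ by hypothesis. With $\delta=\sigma_k-1\le\frac18$, we also have
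$$\sigma_{k-1}\ge1+(1+2/j)\delta\ge(1+\delta)(1+(\nu-1)\delta)\ge\sigma_k^\nu.$$
Multiplying these two inequalities finishes the proof. ∎

## 5. The subset case: three ranges

**Proposition 10.** *Let $3\le k\le n-1$.*

(a) *If $n>(s-3)(k-\frac12)$ and $R_{k-1}\ge1$, then $R_k>1$.*

(b) *If $n\le(s-3)(k-\frac12)$ and $z_{k+1}\le\frac35$, then $R_k>1$.*

(c) *If $z_{k+1}\ge\frac35$ and $k\le n-2$, then $R_k>R_{k+1}$.*

For real $x\ge2$ put $m=x+(n+\frac12)/s$, $G(x)=g(n+sx)$ and $\gamma(x)=G(x)-\ell(x)$. Expanding (1) gives
$$G=\frac sm\varphi,\qquad\varphi=\sum_{p\ge0}a_pm^{-2p},\qquad a_0=1,\qquad 0<a_p\le\frac1{(2p+1)(p+1)}.\tag{11}$$
The bound on $a_p$ is the midpoint inequality for the convex function $t^{2p+1}$ on $[0,1]$.

### Proof of (c)

By (6) and Lemma 8, $V_{k+1}-V_k\le\frac32-\frac52z_{k+1}\le0$, so $\lambda_{k+1}\ge\lambda_k$. By (3), $n\le5k/3$. Hence for $x\ge k$,
$$-G'\ge\frac s{m^2}\ge\frac{s^3}{(s+2)^2x^2}>-\ell'(x).$$
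So $\gamma_{k+1}<\gamma_k$, and (5) gives the claim. ∎

### Proof of (b)

Put $\psi=\psi_{n,k}$, $v=1/z_{k+1}-1\ge\frac23$ and $\gamma_*=s^2/(N+\frac12)-\ell(k)\le\gamma_k$. Lemma 7 gives $\lambda_k\le\psi+\log(1+(1-e^{-\psi})/v)$. It suffices to prove
$$\psi\Big(1+\frac1{v(1+\gamma_*/2)}\Big)<\gamma_*.\tag{12}$$
Indeed, $u=\gamma_*-\psi$ is then positive and
$$v(e^u-1)\ge vu\Big(1+\frac u2\Big)\ge vu\,\frac{1+\gamma_*/2}{1+\psi/2}>\frac\psi{1+\psi/2}\ge1-e^{-\psi},$$
so that $\lambda_k<\gamma_*$.

Put $h=1/k\le\frac13$, $\xi=n/k$, $\mu=\xi-1$, $M=s+\xi\ge7$ and $Q=\xi^2+\frac98M$. Let $L=(10\mu-1)/7$ if $s=6$, and $L=\mu$ if $s\ge7$. In both cases $L\le\mu(1+\xi/r)$. Lemma 6 gives $v\ge\mu(1+\frac{\xi-h}r)\ge(1-\frac h8)L$. Also $k\gamma_*\ge\frac{s^2}{2s-3}-1\ge3$. Hence
$$v(1+\gamma_*/2)\ge(1+1.3h)\max(\tfrac23,L).$$
Next, $(N+\frac12)\ell(k)\le M(1+\frac h{14})(1-\frac{7h}{18})\le M(1-0.3h)$. Finally,
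$$\begin{aligned}(N+\tfrac12)\psi&=\Big(1+\frac h{2M}\Big)\Big(\frac{\xi^2+h\xi}{1-h^2}+\frac{9M/8}{1-h/2}\Big)\\&\le\Big(1+\frac h{14}\Big)\Big(Q+h\big(\tfrac38\xi^2+\tfrac98\xi+0.675M\big)\Big)\\&\le\Big(1+\frac h{14}\Big)\Big(1+\frac{3h}4\Big)Q\ \le\ (1+0.84h)Q.\end{aligned}$$
Since $\frac{1+0.84h}{1+1.3h}\le1-0.32h$, inequality (12) follows from
$$\Phi:=M(1-0.3h)+Q(1+0.84h)+\frac{Q(1-0.32h)}{\max(2/3,L)}<s^2.$$
As a function of $\xi$, $\Phi$ increases until $L=\frac23$. After that it is convex, because $Q/L$ is an affine function plus a positive multiple of $1/L$. So two values of $\xi$ remain to be checked.

*The value with $L=\frac23$.* Here $\Phi=M+2.5Q+h(0.36Q-0.3M)$. For $s=6$ we have $\xi=\frac{47}{30}$ and $\Phi\le34.99+1.68h<36$. For $s\ge7$ we have $\xi=\frac53$ and $\Phi\le4s+14<s^2$.

*The value $\xi=t(1-h/2)$, where $t=s-3$.* The first two terms of $\Phi$ sum to at most $t^2+4.25t+6.375+h(1.935+0.2275t-0.16t^2)$. So we need
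$$(1-0.32h)\,Q/L<1.75t+2.625-h(1.935+0.2275t-0.16t^2).$$

- For $t=3$, convexity in $h\in[0,\frac13]$ gives $Q/L\le7.05+2.6h$. The left side is below $7.2$ and the right side exceeds $7.4$.
- For $t=4$, likewise $Q/L\le9.46+0.9h$. The left side is at most $9.46$ and the right side exceeds $9.5$.
- For $t\ge5$, $Q/L=\mu+\frac{25}8+\frac{9r/8+1}\mu\le t+5.65$. The right side is at least $1.75t+2.625$, which is larger. ∎

### Proof of (a)

The assumption gives $n\ge(s-3)(j+\frac12)+\frac12$. So on the interval $[j,k]$,
$$m\ge m_0:=\Big(2-\frac3s\Big)j+\frac{s-1}{2s}\ge\frac32j+\frac5{12}.$$
Put
$$\eta=\frac1{5(m_0^2-1)}<0.02,\qquad\theta=\frac{1+\eta}{s-1-\eta}.$$

**Estimates for $\gamma$.** By (11), $s/G\ge m-\frac1{5m}$. So $G(j)\le\kappa/(j+\frac16)$, where $\kappa=\frac{s^2}{2s-3}\in[4,\frac s2+1]$. By Cauchy–Schwarz,
$$\gamma_j\le\frac\kappa{j+1/6}-\frac1{j+1/2}\le\frac{\kappa-1}j\le\frac s{2j}.\tag{13}$$
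Next, $(2p-1)a_p\le\frac15$ for $p\ge1$, so
$$-G'=\frac s{m^2}\Big(2\varphi-1+\sum_{p\ge1}(2p-1)a_pm^{-2p}\Big)\le\frac s{m^2}(\varphi^2+\eta)\le\frac{1+\eta}sG^2.$$
Since $-\ell'\ge\ell^2$, Cauchy–Schwarz gives $-\gamma'\le\frac{1+\eta}s(\gamma+\ell)^2-\ell^2\le\theta\gamma^2$. The assumption $R_j\ge1$ means $\gamma_j\ge\lambda_j>0$. Hence $\gamma$ stays positive on $[j,k]$, and
$$1/\gamma_k\le1/\gamma_j+\theta.\tag{14}$$

Put $W_i=1/(e^{\gamma_i}-1)$ for $i=j,k$. The map $X\mapsto1/(e^{1/X}-1)$ has derivative in $(0,1)$, so $W_k\le W_j+\theta$. By (5), $V_j\ge W_j$, and $R_k>1$ is equivalent to $V_k>W_k$. So by (6), a sufficient condition for $R_k>1$ is
$$(P'_k-P'_j)(1-z_k)-z_k>\theta.\tag{15}$$

**Case 1: $s\ge7$ and $A'_k\le1+2/j$.** Here $P=P'_k\in[j/2,j]$. By Lemma 9(a),
$$P'_k-P'_j\ge P-\frac{(j^2-1)P}{j(j+2)-4P/3}.$$
The right side is concave in $P$. Its endpoint values are $\frac{4j+3}{6j+8}$ and $\frac{2j+3}{3j+2}$, both above $\frac12$. Lemma 6 gives $1/z_k\ge\frac{(s-3)(2s-3)}{s+1}\ge\frac{11}2$. So the left side of (15) is at least $\frac5{22}$, while $\theta<0.171$.

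**Case 2: $s\ge7$ and $A'_k>1+2/j$.** Put $Z=z_{k+1}\le k/n<\frac12$ and $\alpha=\log A'_k\ge\frac2{j+1}\ge\nu-1$. By Lemma 9(b), $\log A'_j\ge\nu\alpha$. Since $\lambda_i=\int_{\log z_i}^{\log z_{i+1}}\frac{dt}{1-e^t}$, we have
$$\lambda_k=\alpha\int_0^1\frac{du}{1-Ze^{-u\alpha}},\qquad\lambda_j\ge\nu\alpha\int_0^1\frac{du}{1-Ze^{-\alpha-u\nu\alpha}}.$$
With $w=1+u(\nu-1)\le e^{u\alpha}$, the ratio of the first integrand to the second is
$$1+\frac{Ze^{-u\alpha}(1-e^{-w\alpha})}{1-Ze^{-u\alpha}}\le1+\frac{Z(1-e^{-\alpha})}{1-Z}=\frac1{1-Z(1-e^{-\lambda_k})}.$$
Therefore
$$\lambda_j\ge\nu\lambda_k\big(1-Z(1-e^{-\lambda_k})\big),\tag{16}$$
and the right side is an increasing function of $\lambda_k$.

Suppose that $R_k\le1$. Since $s\theta/2<0.6$, (13) and (14) give $\lambda_k\ge\gamma_k\ge t:=\gamma_j/(1+0.6/j)$. Put $\omega=1-e^{-t}$, so that $1/\omega\ge2j/s+\frac12$.

We have $n\ge s(4k-1)/7$. For $s=7$ this holds by integrality, and for $s\ge8$ it follows from $n/s\ge(5k-2)/8$. Hence $(n-1)/r\ge(2k-1)/4$, and Lemma 6 gives
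$$\frac1{Z\omega}\ge\Big(\frac{2j}s+\frac12\Big)\Big(\frac1k+\frac{s(11k-1)(2k-1)}{28k^2}\Big)\ge\frac{(4k+3)(22k^2-9k+1)}{56k^2}\ge\frac{11}7\Big(k+\frac14\Big).$$
The middle step holds because the product increases with $s\ge7$. Thus $\nu Z\omega\le\frac7{11j}$, and (16) yields
$$\lambda_j\ge\Big(1+\frac{5/4-7/11}j\Big)t>\gamma_j.$$
This contradicts $R_j\ge1$.

**Case 3: $s=6$.** Now $n\ge3j+2$. Put $P=P'_j\le j-1$, so that $P(1-z_k)=V_j\ge W_j$. By Lemma 9(a),
$$P'_k-P'_j\ge K(P):=\frac{P(2j+1-4P/3)}{j^2-1+4P/3}.$$
The function $K$ is concave, with $K(0)=0$ and $K(j-1)>\frac23$. We shall choose $\bar z$ and $P_0\in(0,j-1)$ such that
$$z_k\le\bar z\le\tfrac7{27},\qquad P_0(1-\bar z)\le W_j,\qquad\Xi:=K(P_0)(1-\bar z)-\bar z>\theta.\tag{17}$$
These conditions imply (15). If $P\le P_0$, then $K(P)(1-z_k)\ge W_jK(P_0)/P_0\ge K(P_0)(1-\bar z)$. If $P\ge P_0$, then $K(P)\ge\min(K(P_0),\frac23)$, and $\frac23\cdot\frac{20}{27}-\frac7{27}>0.205>\theta$.

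For $2\le j\le9$ take $\bar z=7j^2/(27j^2+22j+2)$, which bounds $z_k$ by Lemma 6. Since $\gamma_j$ decreases in $n$, we have $e^{\gamma_j}\le\frac j{j+1}\binom{9j+8}6\big/\binom{9j+2}6$. The following values satisfy (17).

| $j$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $W_j\ge$ | 0.3378 | 0.6398 | 0.9563 | 1.2792 | 1.6054 | 1.9335 | 2.2629 | 2.5932 |
| $P_0$ | 0.412 | 0.802 | 1.217 | 1.644 | 2.078 | 2.516 | 2.957 | 3.400 |
| $\Xi\ge$ | 0.240 | 0.215 | 0.209 | 0.207 | 0.206 | 0.206 | 0.206 | 0.206 |

For $j\ge10$ take $\bar z=7j/(27j+22)$ and $P_0=(4j-6)/9$. Now $m_0-\frac1{5m_0}\ge\frac32(j+\frac14)$, so
$$\gamma_j\le\frac4{j+1/4}-\frac1{j+1/2}\le\frac3{j+1/6},\qquad W_j\ge\frac1{\gamma_j}-\frac12\ge\frac{3j-4}9\ge P_0(1-\bar z).$$
The last step is $j^2-10j+44\ge0$. Also $\eta<0.001$, so $\theta<0.2003$. Finally,
$$1+\Xi=\frac{7900j^3+11090j^2-12660j-16830}{6561j^3+9234j^2-9225j-10098}>1.2003,$$
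because $24j^3-1588j-4710>0$ for $j\ge10$. So (17) holds. ∎

## 6. Proof of Theorem 1

It suffices to find an index $k_0$ with $R_{k_0}>1$ and the following two properties.

- **(L)** For $3\le k\le k_0$: if $R_{k-1}\ge1$, then $R_k>1$.
- **(R)** For $k_0\le k\le n-2$: if $R_{k+1}\ge1$, then $R_k>1$.

Indeed, $\{k:R_k>1\}$ is then an interval containing $k_0$, and any index with $R_k=1$ is adjacent to it. Both implications hold trivially at an index $k$ with $R_k>1$.

**Cycle case, $n\ge6$.** Take $k_0=\lfloor n/2\rfloor$. For $k\le k_0$ we have $q\ge k$, so Proposition 5(a) or (b) applies. For $k\ge k_0$ we have $n\le2k+1\le(M_0-s)j$, so part (b) or (c) applies. At $k_0$, part (b) applies.

**Subset case, $n\ge5$.** Take $k_0=\lceil n/2\rceil$. For $k\le k_0$, (3) gives $z_{k+1}\le\frac35$, so Proposition 10(a) or (b) applies. For $k\ge k_0$ we have $n\le2k\le(s-3)(k-\frac12)$, so part (b) or (c) applies. At $k_0$, part (b) applies.

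**Short rows.** The exponential formula gives $T_{n,k}=\frac{N!}{k!}[x^{n-k}](\sum_if_ix^i)^k$, where $f_i=1/(r+i)$ in the cycle case and $f_i=1/(r+i)!$ in the subset case. Put $\chi=f_0f_2/f_1^2$. Then $\chi>1$ in the cycle case and $\chi\ge\frac89$ in the subset case.

- For $n=3$, $R_2=\frac\chi6e^{g(2s+3)}$. By (1) this is at least $\frac16e^{25/13.5}>1$ (cycle) or $\frac4{27}e^{36/15.5}>1$ (subset). Take $k_0=2$.
- For $n=4$ in the subset case, $R_3=\frac{1+2\chi}{12}e^{g(3s+4)}\ge\frac{25}{108}e^{1.6}>1$. Take $k_0=3$.
- For $n=4,5$ in the cycle case, (8) gives $\log R_2\ge\frac{25}{13.5}-\log6>0$ and $\log R_2\ge\frac{25}{14.5}-\log\frac{16}3>0$ respectively. Take $k_0=2$. Property (R) follows from Proposition 5(c).

**Location of the interval.** The indices listed in the theorem lie in $[k_-,k_+]$ by Propositions 5(b) and 10(b), together with (3).

For the outer bounds, note that $\gamma_k<s^2/n$ in both cases. If $k\le n/s^2$, then $\lambda_k\ge\log A'_k>1/k>\gamma_k$ by (3), so $R_k<1$.

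If $q\le n/(8s^2)$, then $k\ge n/2$. By (7) or Lemma 7, $\log A'_i\le7/n$ for $k<i\le n$. Hence $1-z_{k+1}\le-\log z_{k+1}\le7q/n$, and so $V_k\le7q$. Therefore $\lambda_k\ge\ell(7q)\ge1/(8q)>\gamma_k$, and again $R_k<1$. ∎
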